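# The smallest control term that makes the standard map integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small a control term can be if it is to remove all chaos from the standard map with parameter $\varepsilon$. As $\varepsilon\to0$, the least oscillation of a term which, added to the generating function, gives an integrable twist map is asymptotic to $(2\omega_0/\pi^3)\,\varepsilon\,e^{-\pi^2/\sqrt\varepsilon}$, where $\omega_0$ is Lazutkin's constant. The same formula holds if only zero topological entropy is required. For maps without resonant modes, such as the tokamap between its integer resonances, a still smaller term suffices.

## 1. Introduction

When an integrable area-preserving map is perturbed, chains of islands open at its resonances and thin chaotic layers form around them. Hamiltonian control seeks to remove the chaos by a second modification, which preserves area and is much smaller than the perturbation. For flows, the idea goes back to Gallavotti [2] and Vittot [3].

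Chandre, Vittot, Elskens, Ciraolo and Pettini [1] carried it over to maps, in particular to those generated by
$$S(A',\varphi)=A'\varphi+H(A')+\varepsilon V(A',\varphi),\qquad A=\partial_\varphi S,\quad \varphi'=\partial_{A'}S. \tag{1}$$
Their control term is formal and of order $\varepsilon^2$. It yields integrability when $V$ has no resonant modes. For their main example, the standard map, it is unbounded at the primary resonances.

Later work restored one prescribed invariant curve at the same order [4], and built control terms near an elliptic fixed point [5], up to any finite order [6]. Outside control theory, averaging gives exponentially accurate integrable approximations near a single resonance [7–9], and KAM theory gives integrability on Cantor sets [10, 11]. Integrable approximations with one island chain have been computed numerically [12]. None of these works gives the size of the smallest control that removes chaos from the whole phase space.

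In this article we find that size for the standard map. Among smooth control terms $f$ for which $S+f$ generates an integrable twist map, we prove (Theorem 1) that
$$\inf\,(\max f-\min f)\ \sim\ \frac{2\omega_0}{\pi^3}\,\varepsilon\,e^{-\pi^2/\sqrt\varepsilon},\qquad \omega_0=1118.82\ldots \tag{2}$$
The right-hand side is the area of a lobe between the split separatrices, known from Lazutkin [13] and Gelfreich [14], divided by $\pi^2/\varepsilon$. This divisor is the number of iterations that one turn along the chaotic layer takes. The optimal control keeps the islands, and spreads the work of closing the separatrices evenly over these iterations.

Section 2 recalls the normal form at one resonance. Section 3 joins many normal forms into one integrable map. It uses Lochak's covering by periodic frequencies [15] and the idea of Morbidelli and Giorgilli [16] of normalizing a second time. Section 4 proves Eq. (2) and treats the tokamap. The lower bound there is a barrier argument in the manner of Mather [17]. Technical estimates are in the appendices.

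## 2. Maps near a single resonance

Throughout, $h=\sqrt\varepsilon$ is small and $\mathbb T=\mathbb R/2\pi\mathbb Z$. The letters $c,C,n$ denote positive constants that depend neither on $\varepsilon$ nor on the resonance considered. Holomorphic functions are real for real arguments.

A Hamiltonian $K(I,\theta,t)$ has equations $\dot\theta=\partial_IK$, $\dot I=-\partial_\theta K$. Its flow from time $0$ to time $t$ is $\phi_K^t$, and $\phi_K=\phi_K^1$. The mixed generating functions $S_t$ of a family $\phi^t_K\circ F$ satisfy the Hamilton–Jacobi equation
$$\partial_tS_t(I',\theta)=K(I',\partial_{I'}S_t,t). \tag{3}$$

The *action* of a simple curve that winds once around the cylinder is $\frac1{2\pi}\oint I\,d\theta$. Hamiltonian flows preserve it, and two curves with the same action intersect. A *chart* over an interval $\Lambda$ is a symplectic embedding of $\Lambda\times\mathbb T$ that sends each circle $\{a\}\times\mathbb T$ to a curve of action $a$. We write $T_\Omega(I,\theta)=(I,\theta+\Omega(I))$.

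Consider the map generated by $I'\theta+H(I')+W(I',\theta)$ near a point $I_*$ where $H'(I_*)=2\pi p/q$, in lowest terms. Assume that $H$ and $W$ are holomorphic for $|I-I_*|<4r$, $|\mathrm{Im}\,\theta|<4s$, with $|H''|\le M$ and $|W|\le\nu\le Mr^2$, and that $qMr/s$ is small. Put
$$P_0(I)=H(I)-H(I_*)-H'(I_*)(I-I_*),\qquad \Sigma(I,\theta)=(I,\theta+2\pi p/q).$$
By Eq. (3), the functions $I'\theta+t(P_0+W)$, $0\le t\le1$, generate the flow of
$$P(I',\theta',t)=P_0(I')+W(I',\theta),\quad\text{where}\quad\theta'=\theta+t\,\partial_I(P_0+W)(I',\theta). \tag{4}$$
The map is therefore $\Sigma\circ\phi_P$.

We extend $P$ from $0\le t<1$ to all times by $P(x,t+1)=P(\Sigma x,t)$. A function with this property, holomorphic in $x$ and piecewise continuous in $t$, is called *symmetric*. It has period $q$ in $t$, and its time average $\langle P\rangle$ is $\Sigma$-invariant.

Let $\chi$ be symmetric, and continuous and piecewise $C^1$ in $t$. Let $\Phi_t^u$ be the time-$u$ flow of $\chi(\cdot,t)$ with $t$ frozen. The change of variables $\Phi_t^1$ transforms $P$ into the symmetric Hamiltonian
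$$\tilde P=P\circ\Phi^1_t-\int_0^1(\partial_t\chi)\circ\Phi_t^u\,du. \tag{5}$$
Since $\Sigma\Phi^1_1=\Phi^1_0\Sigma$, the map $\Phi^1_0$ conjugates $\Sigma\phi_P$ to $\Sigma\phi_{\tilde P}$.

For a set $\mathcal D$ invariant under $\Sigma$ and complex conjugation, let $\mathcal D_u$ be its $u$-neighbourhood in the norm $\|(I,\theta)\|=\max(|I|/r,|\theta|/s)$. We need Neishtadt's theorem [7] in the following form, proved in Appendix A.

**Lemma 1.** *Let $P=P_0(x)+P_1(x,t)$ be symmetric on $\mathcal D_2$, with $|P_0|\le\nu_0$, $|P_1|\le\nu\le\nu_0$ and $\lambda=q\nu_0/(rs)\le c$. A composition $\Phi$ of transformations (5) changes $P$ into $Z(x)+R(x,t)$ on $\mathcal D_1$, where $Z\circ\Sigma=Z$, $\langle R\rangle=0$ and*
$$|Z-\langle P\rangle|\le C\lambda\nu,\qquad |R|\le C\nu e^{-c/\lambda},\qquad\|\Phi-\mathrm{id}\|\le Cq\nu/(rs).$$

For the Hamiltonian (4) we take $\mathcal D=\{I_*\}\times\mathbb T$, and $\lambda$ is of order $qMr/s$. The map $\Sigma\phi_Z$ preserves $Z$. Away from its islands it is described by the next lemma.

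**Lemma 2.** *Let $Z$ be $\Sigma$-invariant and holomorphic for $|I-I_*|<r$, $|\mathrm{Im}\,\theta|<s$, with $|Z-P_0(I)|\le\nu$. Assume $P_0'(I_*)=0$, and $|P_0''|\ge m$ on the real axis. If $w\le r/8$ and $\nu\le cmw^2$, every $a$ with $w\le|a-I_*|\le r/2$ is the action of a level curve $I=g(a,\theta)$ of $Z$, on which $|Z_I|\ge mw/4$. In the chart generated by $\int_0^\theta g\,d\theta$ we have $\Sigma\phi_Z=T_\Omega$ with $|\Omega'|\ge m/2$.*

*Proof:* For $w/2\le|I-I_*|\le3r/4$, Cauchy's inequalities give $|Z_I|\ge mw/4$ and $|Z_{II}|\ge m/2$. The level curves there are graphs of oscillation at most $8cw$, so all the stated actions occur. Denote by a bar the mean over $\theta$ along such a curve. Then
$$\Omega=\frac{2\pi p}q+\Big(\overline{Z_I^{-1}}\Big)^{-1},\qquad \Omega'=\overline{Z_{II}Z_I^{-3}}\,\Big(\overline{Z_I^{-1}}\Big)^{-3},$$
and Hölder's inequality gives $|\Omega'|\ge\min|Z_{II}|$. $\Box$

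*Remark:* The last step applies to any family of level graphs on which $Z_I\neq0$ and $|Z_{II}|\ge m/2$. By the inverse function theorem the chart extends holomorphically. The width of the extension and its bounds are controlled by fixed powers of $r$, $s$, $\sup|Z|$ and $\inf|Z_I|$.

## 3. Maps with a chain of resonances

We call a smooth area-preserving map of a compact surface *integrable* if it has two properties:

- It has a $C^\infty$ first integral whose critical set has zero area.
- Finitely many smooth invariant curves cut the surface into invariant pieces, on each of which some iterate is the time-one map of an autonomous Hamiltonian flow.

Flows on surfaces have zero topological entropy [18], and hence so do integrable maps.

A family of functions or maps depending on $\varepsilon$ is *tame* if its derivatives of each order $j\ge0$ are $O(e^{C_j/h})$. It is *negligible* if they are $O(e^{-n/h})$ for every $n$. A positive number is *appreciable* if it is at least $e^{-C/h}$. On a domain of appreciable size, a tame function whose supremum is negligible is itself negligible, by interpolation.

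Let $F$ be a tame area-preserving map. A *patch* for $F$ is a compact region, with a map $G$ defined near it, such that:

1. $G-F$ is negligible.
2. $G$ is smoothly conjugate to some $\Sigma\phi_Z$, with $Z$ analytic, nonconstant and $\Sigma$-invariant.
3. Each boundary curve is the middle circle of a *collar*. This is a tame chart of appreciable width whose circles are regular level curves of $Z$, and in which $G=T_\Omega$ with $\min|\Omega'|$ appreciable.

The next lemma holds in any annulus equipped with tame symplectic coordinates.

**Lemma 3.** *Suppose that one patch ends at the action $a$ and another begins there. Then there is a tame chart over $(a-w',a+w')$, and a map $T_\Omega$ in it that differs negligibly from $F$, with the following property. Near its lower end it has the circles and the dynamics of the first patch, and near its upper end those of the second. Here $w'$ is any sufficiently small appreciable number.*

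*Proof:* Let $(I_i,\theta_i)$ and $\Omega_i$ belong to the two collars, of half-width $w$, with the $\Omega_i$ defined by the same lift of $F$. Let $\delta>0$ be a negligible bound for $|F-T_{\Omega_i}|$.

Take a point with $|I_1-a|\le w/2$ and $|I_2-a|\le w/2$, and iterate it $k=\lfloor\delta^{-1/3}\rfloor$ times. Each $I_i$ drifts by at most $k\delta$, so the orbit stays in both collars. Its lifted angle advances by $k\Omega_i(I_i)+O(e^{C/h})$, for both $i=1$ and $i=2$. Hence
$$|\Omega_1(I_1)-\Omega_2(I_2)|\le e^{C/h}\delta^{1/3}. \tag{6}$$

The circles $I_1=a$ and $I_2=a$ intersect, so $\Omega_1(a)-\Omega_2(a)$ is negligible. For small appreciable $w'$, Eq. (6) and the bound on $\Omega_2'$ show that $|I_1-a|\le w'$ and $|I_2-a|\le w/2$ together imply $|I_2-a|<w/4$. By connectedness, the annulus $|I_1-a|\le w'$ lies in the second collar.

On each circle $I_1=b$ of this annulus, $I_2$ has negligible oscillation by Eq. (6). It also takes the value $b$, because curves of equal action intersect. Thus $I_2-I_1$ is negligible.

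Let $\beta(I_1)$ be a tame cut-off rising from $0$ to $1$ between $a-w'/2$ and $a$. The level curves of $I_1+\beta(I_1)(I_2-I_1)$ are graphs over $\theta_1$. Build their chart by the formula of Lemma 2. It differs negligibly from the first collar, and equals it where $\beta=0$. Where $\beta=1$, the map of the second patch preserves its circles and the area. That map is therefore some $T_{\hat\Omega}$, with $\hat\Omega-\Omega_1$ negligible. We interpolate from $\Omega_1$ to $\hat\Omega$ with a second cut-off placed in this region. $\Box$

A tame chart, defined over a neighbourhood of an interval $\Lambda$ of appreciable length, is a *twist chart* with parameter $\mu$ if $\mu\le\varepsilon$ is appreciable and the following holds. After $I$ is rescaled so that $\Lambda$ has length one, $F$ differs negligibly, within distance $\mu$ of $\Lambda$, from the map generated by $I'\theta+H_1(I')+W(I',\theta)$. Here $H_1$ and $W$ are holomorphic within distance $\mu$ of $\Lambda\times\mathbb T$, and
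$$\mu\le|H_1''|\le\mu^{-1},\qquad|W|\le\mu^{25}. \tag{7}$$

We use a standard property of Farey sequences. If $p/q$ and $p'/q'$ are consecutive among the fractions with denominator at most $Q$, the distance from $p/q$ to the mediant $(p+p')/(q+q')$ lies between $1/(2qQ)$ and $1/(qQ)$.

**Lemma 4.** *For each twist chart there is a set $X\subset\Lambda$ of measure at most $\mu|\Lambda|$ with the following property. Every interval in $\Lambda$ with ends outside $X$ and length at least $\mu|\Lambda|$ can be divided into intervals of appreciable length, each of which is the range of actions of a patch.*

*Proof:* We use the rescaled action. Let $Q=\lceil\mu^{-4}\rceil$. At each resonance with $q\le Q$, apply Lemma 1 with $r=8\pi/(\mu qQ)$, $s=\mu/8$ and $M=\mu^{-1}$. Then $c\mu^7\le r\le C\mu^3$ and $\lambda=O(\mu)$. The remainder is $O(e^{-c/\varepsilon})$, which is negligible.

Lemma 2 applies with $m=\mu$ and $w=\mu^{11}$. The actions of the two adjacent mediants are at distance between $c\mu^9$ and $r/4$ from the resonance. So any two actions between these mediants, both at distance at least $2w$ from the resonance, bound a patch.

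Let $X$ be the $2w$-neighbourhood of the $O(\mu^{-9})$ resonances and mediants. We divide the given interval at the mediants. $\Box$

Now consider a finite *chain* of twist charts and patches, ordered by action, in which each patch may be made to end at any action of some interval. Consecutive members are to share an interval of actions, called a *window*. We require that windows do not overlap, and that each has appreciable length, greater than $10\mu|\Lambda|$ for the adjacent twist charts.

In the middle third of each window we choose an action outside the sets $X$. We apply Lemma 4 between these actions, and Lemma 3 at every junction. The modifications take place in disjoint collars, so the resulting map $G$ differs negligibly from $F$. It is integrable: we use the integrals $Z$ on the patches, and join them across each collar by a function of the action with finitely many critical points.

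Suppose that $F$ has a generating function $S$ with $\partial_{A'}\partial_\varphi S$ close to $1$. On the graph of $G$, with coordinates $(A',\varphi)$, the form $A\,d\varphi+\varphi'dA'-dS$ is closed and negligible. Its period in $\varphi$ vanishes, because $G$ has an invariant circle winding around the cylinder. So $G$ is generated by $S+f$, with $f$ negligible on bounded annuli.

We first apply this to the case in which the formal method of Ref. [1] gives integrability. Write $\omega=H'$ and $V=\sum_kV_k(A)e^{ik\varphi}$.

**Proposition 1.** *Let $H$ and $V$ be analytic near $J\times\mathbb T$, where $J$ is a compact interval on which $\omega'\ne0$. Assume that, near $J$, $V_k(A)=0$ whenever $k\neq0$ and $k\omega(A)\in2\pi\mathbb Z$. Then for small $\varepsilon$ there is a negligible $f$ such that the map generated by $S+f$ is integrable on an invariant annulus containing $J\times\mathbb T$.*

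*Proof:* Let $Q=\lfloor\varepsilon^{-1/8}\rfloor$. At each resonance $A_*$ near $J$ with $q\le Q$, apply Lemma 1 with $s$ fixed and $r=C_1/(qQ)$, where $C_1$ is large. Then $\nu=O(\varepsilon)$, $r\ge\varepsilon^{1/4}$ and $\lambda=O(1/Q)$.

In Eq. (4) we have $W(I',\theta)=\varepsilon V(A_*,\theta')+O(\varepsilon r)$. By the assumption on $V$, the time average of the first term is constant. Hence, up to a constant,
$$Z=P_0+O(\varepsilon^{9/8}),\qquad R=O(\varepsilon e^{-cQ}).$$

Let $\bar Z(I)$ be the mean of $Z$ over $\theta$. It satisfies $\bar Z''=\omega'+o(1)$ and has a critical point $I_*=A_*+o(h)$. Since $Z$ has period $2\pi/q$ in $\theta$, on a strip of half the width we have
$$|Z-\bar Z|+|R|\le C\varepsilon^{9/8}e^{-cq}=o(r_1^2),\qquad r_1=\varepsilon^{17/32}/q .$$

Apply Lemma 1 again, to $Z+R$, with radius $r_1$ and $P_0=\bar Z-\bar Z(I_*)$. Now $\lambda=O(\varepsilon^{17/32})$, so the remainder is negligible. By Lemma 2 we obtain a patch that may end anywhere in the two windows $r_1/5\le|a-I_*|\le r_1/3$.

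Lemma 2, applied to the first normal form $Z$, gives two charts over $r_1/8\le|a-I_*|\le r/2$. Their bounds and widths of analyticity are powers of $\varepsilon$, and in them $F=T_\Omega+O(\varepsilon^{-C}e^{-cQ})$. They are therefore twist charts with $\mu=\varepsilon^n$, for any large fixed $n$.

The charts of neighbouring resonances share a window of length $c/Q^2$ around the mediant. These patches and charts thus form a chain. $\Box$

## 4. Examples

### 4.1. Application to the standard map

The standard map $F$ is
$$A'=A+\varepsilon\sin\varphi,\qquad\varphi'=\varphi+A'.$$
It has $H=A^2/2$ and $V=\cos\varphi$, so there is a resonant mode at $A\in2\pi\mathbb Z$.

We call $f$ *admissible* if it is $C^\infty$, is $2\pi$-periodic in both variables, and has second derivatives at most $1/2$ in absolute value. Then $S+f$ generates an exact twist diffeomorphism $F_f$ of the cylinder, which descends to the torus. Constants in $f$ play no role, so we measure $f$ by $\operatorname{osc}f=\max f-\min f$.

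Let $\delta_{\rm int}(\varepsilon)$ be the infimum of $\operatorname{osc}f$ over admissible $f$ such that $F_f$ is integrable on the torus. Define $\delta_{\rm ent}(\varepsilon)$ in the same way, requiring only zero topological entropy. Thus $\delta_{\rm ent}\le\delta_{\rm int}$.

In the variables $(y,\varphi)$, where $y=A/h$, the iterate $F^{\lceil1/h\rceil}$ converges to the time-one map of the pendulum $E=y^2/2+\cos\varphi$. By the stable manifold theorem, the unstable manifold of $(0,0)$ begins as a graph $A=U_u'(\varphi)$ over $[0,3\pi/2]$. The stable manifold of $(0,2\pi)$ begins as a graph $A=U_s'(\varphi)$ over $[\pi/2,2\pi]$. Both $U_u'/h$ and $U_s'/h$ tend to $2\sin(\varphi/2)$ in $C^1$. We normalize $U_u(0)=U_s(2\pi)=0$.

We use two published results.

**(a)** [13, 14] For small $\varepsilon$, these two arcs meet transversally along exactly two homoclinic orbits. The lobes between consecutive intersections have area
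$$\Delta(\varepsilon)=\Big(\frac{2\omega_0}\pi+o(1)\Big)e^{-\pi^2/h},\qquad\omega_0=1118.82\ldots$$
Ref. [14] uses the logarithm of the multiplier in place of $h$. It equals $h+O(h^3)$, which does not affect this formula.

**(b)** An exact twist map with zero topological entropy has a rotational invariant circle of every irrational rotation number [19, 20]. Such a circle is a graph, and the orbit segments on it minimize the Lagrangian action among paths with the same ends and the same number of steps [21].

**Theorem 1.** *As $\varepsilon\to0$,*
$$\delta_{\rm ent}(\varepsilon)\sim\delta_{\rm int}(\varepsilon)\sim\frac{\varepsilon\,\Delta(\varepsilon)}{\pi^2}\sim\frac{2\omega_0}{\pi^3}\,\varepsilon\,e^{-\pi^2/\sqrt\varepsilon}.$$

Fix $\eta\in(0,1/10)$; constants may now depend on $\eta$. It suffices to prove
$$\frac{(1-o(1))\,\varepsilon\Delta}{\pi^2+\eta}\le\delta_{\rm ent},\qquad\delta_{\rm int}\le\frac{(1+o(1))\,\varepsilon\Delta}{\pi^2-8\eta}. \tag{8}$$

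*Proof of the lower bound:* The Lagrangian of $F_f$ is
$$\mathcal L_f(\varphi,\varphi')=\varepsilon+\max_{A}\big[A\varphi'-(S+f)(A,\varphi)\big].$$
For $f=0$ it is $\mathcal L=\frac12(\varphi'-\varphi)^2+\varepsilon(1-\cos\varphi)$. The definition gives $\operatorname{osc}(\mathcal L_f-\mathcal L)\le\operatorname{osc}f$. We call the sum of $\mathcal L$ along a path its *cost*.

The function $U_u(\varphi)+\mathcal L(\varphi,\varphi')$ is convex in $\varphi$. It is stationary at the preimage of $\varphi'$ on the unstable arc, where it equals $U_u(\varphi')$. For $U_s$ we argue in the same way, using convexity in $\varphi'$. Hence, on the respective intervals,
$$\mathcal L(\varphi,\varphi')\ge U_{u,s}(\varphi')-U_{u,s}(\varphi),$$
with equality along the arcs.

Put $B=U_u-U_s$. An increasing path from $0$ to $2\pi$ through $\varphi\in[\pi/2,3\pi/2]$ costs at least $B(\varphi)$. Since $B'$ is the vertical gap between the arcs, (a) gives homoclinic points near $\pi$, with angles $\varphi_0$ and $\psi_0$, such that $B(\varphi_0)-B(\psi_0)=\Delta$.

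Let $(\psi_j)$ be the homoclinic orbit of $\psi_0$, and let $m=\lceil(\pi^2+\eta)/(2h^2)\rceil$. By the $C^1$ convergence of the arcs, $\psi_{-m}$ and $2\pi-\psi_m$ are at most $Ce^{-(1-o(1))hm}$. Their squares are therefore $o(\Delta)$, and the path
$$0,\ \psi_{-m},\ \dots,\ \psi_m,\ 2\pi \tag{9}$$
costs $B(\psi_0)+o(\Delta)$.

Suppose that $F_f$ has zero entropy, and put $k=2m+4$. By (b) there is an invariant graph whose mean advance per step lies strictly between $2\pi/(k+1)$ and $2\pi/k$. The orbit $(\varphi_j)$ on this graph through the angle $\varphi_0$ is increasing, and $\varphi_{j+k}<\varphi_j+2\pi<\varphi_{j+k+1}$. Let $j_-$ be the last index with $\varphi_j\le0$, and $j_+$ the first with $\varphi_j\ge2\pi$. Then $j_+-j_-$ is $k+1$ or $k+2$.

Inserting a point of $2\pi\mathbb Z$ into a step that crosses it does not increase the cost. So the segment from $j_-$ to $j_+$ costs at least
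$$\mathcal L(\varphi_{j_-},0)+B(\varphi_0)+\mathcal L(2\pi,\varphi_{j_+}).$$
Compare it with the path that goes from $\varphi_{j_-}$ to $0$, follows (9), and ends at $\varphi_{j_+}$. We repeat the point $0$, at no cost, to make the numbers of steps equal. This path is cheaper by at least $(1-o(1))\Delta$.

But the orbit segment minimizes the sum of $\mathcal L_f$. Hence $(k+2)\operatorname{osc}f\ge(1-o(1))\Delta$, which is the first inequality in (8). $\Box$

The upper bound needs the normal form at $A=0$ with a nearly optimal exponent. Estimates of this kind are due to Treschev [8]; see also Ref. [22]. Appendix A contains a direct proof. Below, "even" refers to $(y,\varphi)\mapsto(-y,-\varphi)$.

**Lemma 5.** *There are $z_0>0$ and a complex neighbourhood of $\{E\le1+2z_0\}$, both independent of $h$, on which $\Phi^{-1}F\Phi=\phi_{hZ+R}$ in the variables $(y,\varphi)$. Here $\Phi$ is a composition of Hamiltonian flows, and $\Phi\to\mathrm{id}$ and $Z\to E$ uniformly. The functions $Z$ and $R$ are even, $R$ has period one in $t$, and*
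$$\langle R\rangle=0,\qquad R(0,0,t)=0,\qquad|R|\le\nu:=e^{-(\pi^2-\eta)/h}.$$

*Proof of the upper bound:* We write $u\lesssim v$ for $|u|\le Ch^{-n}v$, where $C$ and $n$ may depend on the order of the derivative being estimated. Put
$$\zeta=e^{-\eta/h},\qquad\ell=(\nu\zeta^{-3})^{1/2}.$$
Since $\nu\zeta^2=\zeta e^{-\pi^2/h}$, every quantity $\lesssim\nu\zeta^2$ is $o(\varepsilon\Delta)$.

By evenness, the saddle and the centre of $Z$ are $(0,0)$ and $(0,\pi)$. Let $z=Z-Z(0,0)$, and let $\rho=(y^2+4\sin^2(\varphi/2))^{1/2}$ measure the distance to the saddle. Let $\gamma(t)$ be the upper separatrix solution of $Z$, with angle $\pi$ at $t=0$. The lower one is $-\gamma(t)$. We have $\rho(\gamma(t))\asymp e^{-\alpha|t|}$ with $\alpha\to1$.

**Step 1: the splitting potential.** Write
$$\phi_{hZ+R}=G_0\circ\phi_{K_0},\qquad G_0=\phi_Z^h,\qquad K_0(x,t)=R(\phi_Z^{ht}x,t).$$
The function $\bar K=\int_0^1K_0\,dt$ is even. It vanishes at the saddle and at the centre, because $\langle R\rangle=0$. The sum
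$$L(t)=\sum_{j\in\mathbb Z}\bar K(\gamma(t+jh))=\int_{\mathbb R}R(\gamma(t+hu),u)\,du$$
has period $h$. Its integral over a period is $\int\langle R\rangle(\gamma(t))\,dt=0$, so $\min L\le0\le\max L$.

In the slow time, the vector field of $hZ+R$ differs from that of $Z$ by $O(\nu/h)$ in $C^2$, uniformly in time. The difference vanishes at the saddle. Melnikov's first-order formula therefore holds with an error $\lesssim\nu^2$, which is far below $\Delta$. It states that, in the symplectic coordinates time and energy near $\gamma(0)$, the gap between the two invariant manifolds is $\pm L'(t)$ up to this error. The lobes have area $\Delta/h$ in these coordinates, so
$$\operatorname{osc}L=(1+o(1))\,\Delta/h. \tag{10}$$

**Step 2: spreading the splitting potential.** Let $N$ be the largest integer with $e^{-\alpha Nh/2}\ge\ell\zeta^{-2}$. Then
$$N=(\pi^2-8\eta+o(1))/h^2. \tag{11}$$
Let $b$ be the indicator of $[-Nh/2,Nh/2)$ convolved with a fixed smooth probability density supported in $[-1,1]$. Then $0\le b\le1$ and $\sum_jb(t+jh)=N$. Define
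$$L_b(t)=\sum_{j\in\mathbb Z}(b\cdot\bar K\circ\gamma)(t+jh),\qquad v=b\cdot\Big(\bar K\circ\gamma-\frac{L_b}N\Big),\qquad\chi_0(t)=\sum_{j\ge0}v(t+jh).$$
Since $\sum_{j\in\mathbb Z}v(t+jh)=0$, the function $\chi_0$ vanishes for $|t|\ge Nh/2+1$. It satisfies $\chi_0(t)-\chi_0(t+h)=v(t)$, and it is $\lesssim\nu$ with all its derivatives. Also $(1-b)\bar K\circ\gamma$ and $L_b-L$ are $\lesssim\nu\ell\zeta^{-2}\le\nu\zeta^2$.

Set
$$\sigma=\frac z{\ell\sqrt{\rho^2+\ell^2}},\qquad\mathcal N_k=\{|\sigma|\le k\}.$$
The set $\mathcal N_1$ contains the layer $|z|\le\ell^2$. The set $\mathcal N_5$ lies within $C\ell$ of the separatrices, and on it $|\partial^j\sigma|\le C_j\ell^{-j}$. Moreover $\sigma\circ G_0=(1+O(h))\sigma$.

On $\mathcal N_5\cap\{y>0\}$, let $\chi$ be the function of $\varphi$ alone with $\chi(\gamma(t))=\chi_0(t)$. Extend it evenly to $\mathcal N_5$. It vanishes for $\rho\le c\ell\zeta^{-2}$, so it is smooth. The speed on $\gamma$ is of order $\rho$, which gives
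$$\partial^j\chi\lesssim\nu\rho^{-j}. \tag{12}$$
We then multiply $\chi$ by an even cut-off in $\sigma$ that equals $1$ on $\mathcal N_4$ and vanishes outside $\mathcal N_5$.

Each point of $\mathcal N_3$ is within $C\ell$ of some point $\pm\gamma(t)$. By Eq. (12), the functions $\chi$, $\chi\circ G_0$ and $\bar K$ change by $\lesssim\nu\zeta^2$ between these two points. Hence on $\mathcal N_3$,
$$\chi-\chi\circ G_0-\bar K+\frac{b(t)L(t)}N\ \lesssim\ \nu\zeta^2. \tag{13}$$

**Step 3: the main part of the control.** The map $G_1=\phi_\chi^{-1}G_0\phi_\chi$ is conjugate to $G_0$, and
$$\phi_{hZ+R}^{-1}\circ G_1=\phi_{K_0}^{-1}\circ\phi_{-\chi\circ G_0}\circ\phi_\chi.$$
Running these three flows one after the other, we write this map as $\phi_K$, where
$$\int_0^1K\,dt=\chi-\chi\circ G_0-\bar K.$$

Let $\beta$ be the sum of two cut-offs with values in $[0,1]$. The first is a function of $\sigma$, equal to $1$ on $\mathcal N_2$ and to $0$ outside $\mathcal N_3$. The second equals $1$ within distance $\zeta$ of the centre and $0$ beyond distance $2\zeta$. On the support of the second, $\chi=0$ and $\bar K\lesssim\nu\zeta^2$.

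Since $\min L\le0\le\max L$, multiplication by $\beta b$ does not enlarge the range of $L$. So Eqs. (10) and (13) give
$$\operatorname{osc}\int_0^1\beta K\,dt\le(1+o(1))\frac\Delta{hN}. \tag{14}$$

We have $\partial^j(\beta K)\lesssim\nu\ell^{-j}$. The flow of $\beta K$ thus moves points by $\lesssim\nu/\ell=\zeta^3\ell$, and its derivative differs from the identity by $\lesssim\zeta^3$. In particular, $\phi_{hZ+R}\circ\phi_{\beta K}$ equals $G_1$ on $\mathcal N_{3/2}$ and within distance $\zeta/2$ of the centre.

In the variables $(A,\varphi)$ this map is $F_1=F\circ\phi_{K_1}$, with $K_1=h(\beta K)\circ\Phi^{-1}$. We extend $K_1$ by zero and then periodically in $A$. By Eq. (3), $F_1$ is generated by $S+f_1$, where
$$f_1(A',\varphi)=\int_0^1K_1(x_t,t)\,dt,\qquad x_t=F^{-1}\big(A',\partial_{A'}S_t(A',\varphi)\big).$$
Since $x_t-x_0\lesssim\nu/\ell$, replacing $x_t$ by $x_0$ changes $f_1$ by $\lesssim\nu^2/\ell^2=\nu\zeta^3$. Thus $f_1$ is periodic and tame, and by Eq. (14)
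$$\operatorname{osc}f_1\le(1+o(1))\,\Delta/N,\qquad\partial^2f_1\lesssim\zeta^3. \tag{15}$$

**Step 4: patches and twist charts for $F_1$.** The map $F_1$ is conjugate to
$$F_2=\phi_\chi\circ\phi_{hZ+R}\circ\phi_{\beta K}\circ\phi_\chi^{-1}=G_0\circ\phi_{K_2},$$
where $K_2$ runs the flows of $-\chi$, $\beta K$, $K_0$ and $\chi\circ G_0$ in succession. On the layer $|z|\le\ell^2$, and within distance $\zeta/2$ of the centre, $F_2=G_0$ exactly. These two regions give patches. We cover the rest of the phase space in three parts.

*Near the separatrices.* There are three families of closed orbits of $Z$, two of rotations and one of librations. In each, consider the annuli $z_k/4\le|z|\le z_k$, where $z_k=2^{-k}z_0\ge\ell^2/2$, with the action-angle variables $(I,\theta)$ of $Z$. Let $T(z)$ be the period, and put $\xi=\log|z|$. Appendix B shows that, after decreasing $z_0$ if necessary,
$$T\asymp|\xi|,\qquad|zT'(z)|\asymp1,\qquad\partial^j_{(\xi,\theta)}(y,\varphi)\lesssim\rho\quad(j\ge1), \tag{16}$$
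and that $T$ is holomorphic on discs of radius $c|z|$.

By the chain rule, a function whose $j$-th derivatives in $(y,\varphi)$ are $\lesssim\rho^{-j}$ has derivatives $\lesssim1$ in $(\xi,\theta)$. This applies to $K_0/\nu$, to $\chi/\nu$ before the cut-off, and to $\log(\rho^2+\ell^2)$. The cut-offs are smooth functions of
$$\log|\sigma|=\xi-\log\ell-\tfrac12\log(\rho^2+\ell^2),$$
so their derivatives in $(\xi,\theta)$ are $\lesssim1$ too. Composition with $G_0$ preserves such bounds. Therefore $K_2$ is $\lesssim\nu$ with all its derivatives in $(\xi,\theta)$.

Rescale the action interval of one annulus to length one. This divides the Hamiltonian by a number of order $z_kT\ge c\ell^2$. So $F_2$ is generated by $I'\theta+H_1+W$, where $W$ is $\lesssim\zeta^3$ with all its derivatives. Also $H_1'=\pm2\pi h/T$ is holomorphic, and $|H_1''|\asymp h/T^2\ge ch^3$.

To make $W$ holomorphic, cut it off outside a slightly larger annulus. Then convolve it, at scale $\mu$, with a real kernel whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. The result is entire and is bounded by $C\sup|W|$ within distance $\mu$ of the real domain. It differs from $W$ in $C^j$ by at most $C_{j,i}\,\mu^i\|W\|_{C^{j+i}}$, for every $i$. With $\mu=\zeta^{1/10}$ this difference is negligible and Eq. (7) holds. Each annulus is thus a twist chart.

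*Inside the island.* Consider the librations from $z=-z_0/2$ down to an action $c\zeta^2$ inside the central patch. On this annulus $\partial^jW\lesssim\nu\zeta^{-2j}$ in action-angle variables. The period of the pendulum is analytic in the energy up to the centre, with positive derivative. Since $Z\to E$, we get $|H_1''|\asymp h$.

The same smoothing, with $\mu=\zeta^3$, gives a twist chart, because $\eta<1/10$ implies $\nu\le\zeta^{76}$. Its window with the central patch has length of order $\zeta^2\gg\mu$.

*Outside the resonance.* Here $F_1=F$. The resonances with $q\ge2$ have no resonant mode, so the proof of Proposition 1 supplies their patches and charts. At $A=0$, the first normal form of that proof is $A^2/2+\varepsilon\cos\varphi+O(\varepsilon^{9/8})$. Its level curves above the energy $\varepsilon(1+z_0/4)$ are graphs on which its $A$-derivative is at least $ch$ in absolute value.

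By the remark after Lemma 2, these curves give two twist charts, with $\mu=\varepsilon^n$, that extend past the adjacent mediants. Both this normal form and that of Lemma 5 tend to $E$ after scaling. So these charts share windows of length of order $h$ with the outermost annuli above.

**Step 5: conclusion.** We now have one chain from the central patch to the layer; for it we use the action-angle variables of the librations as coordinates. We have another from the layer at $A=0$ to its translate at $A=2\pi$. Section 3 and periodic repetition give an integrable map $G$ of the torus. It is generated by $S+f_1+f_2$, where $df_2$ is periodic and negligible, and $f_2$ is periodic in $\varphi$.

The difference $f_2(A+2\pi,\varphi)-f_2(A,\varphi)$ is a negligible constant. We cancel it by adding to $\Omega$, in one rotational collar per period, a negligible bump with the opposite integral. This preserves integrability, and $f_2$ can then be taken periodic and negligible.

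The control term $f=f_1+f_2$ is admissible. Eqs. (11) and (15) give the second inequality in (8). Letting $\eta\to0$ proves Theorem 1. $\Box$

*Remark:* The islands have to be kept. If $F_f$ is conjugate to a map $T_\Omega$, it has a circle of fixed points with rotation number zero, so $\mathcal L_f(\varphi,\varphi)$ is constant. Since $\mathcal L(\varphi,\varphi)=\varepsilon(1-\cos\varphi)$, this forces $\operatorname{osc}f\ge2\varepsilon$. No admissible term of order $\varepsilon^2$ can achieve that form of integrability.

*Remark:* Theorem 1 is asymptotic and gives no numerical range of $\varepsilon$. The constant in Eq. (2) refers to the oscillation of $f$. Our control is small in $C^2$, but its higher derivatives need not be small, and we do not claim that it can be chosen analytic.

### 4.2. Application to the tokamap

For the tokamap, with the profile used in Ref. [1],
$$V=-\frac A{1+A}\cos\varphi,\qquad\omega(A)=\frac\pi2(2-A)(2-2A+A^2).$$
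We have $\omega'=-\frac\pi2(3A^2-8A+6)<0$, and $\omega$ decreases from $2\pi$ to $0$ on $[0,2]$. The only modes are $k=\pm1$, so none is resonant for $0<A<2$.

Proposition 1 therefore applies to every compact interval $J\subset(0,2)$. It gives an integrable map on an invariant annulus containing $J\times\mathbb T$. The control term is $O(e^{-n/\sqrt\varepsilon})$ for every $n$, with all its derivatives. We may cut it off outside a slightly larger annulus. The map is then unchanged near the axis $A=0$, and the toroidal flux remains positive.

## Appendix A. Proof of Lemmas 1 and 5

We denote by $\partial_t^{-1}$ the primitive with zero mean, and by $\{g,\chi\}$ the derivative of $g$ along the flow of $\chi$.

*Proof of Lemma 1:* Suppose the Hamiltonian is $Z+R$ on $\mathcal D_a$, with $\langle R\rangle=0$ and $|R|\le\nu'$. Suppose also that $q\nu'/(rs)\le d^2$, and that the vector field of $Z$ has norm at most $C\nu_0/(rs)$ on $\mathcal D_{a-d}$.

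The function $\chi=\partial_t^{-1}R$ is symmetric and $|\chi|\le q\nu'$. Its flow moves points of $\mathcal D_{a-2d}$ by at most $q\nu'/(rsd)\le d$. By Eq. (5) the new Hamiltonian is
$$Z+\int_0^1\{Z+uR,\chi\}\circ\Phi^u_t\,du.$$
Cauchy's inequalities bound the integral by $\nu'\big(C\lambda/d+q\nu'/(rsd^2)\big)$. We add its time average to $Z$ and take the rest as the new $R$.

Start from $Z=\langle P\rangle$ and $\nu'=2\nu$. One step with $d=1/4$ gives $\nu'\le C\lambda\nu$. Then perform $\lfloor1/(4d)\rfloor$ steps with $d=C_1\lambda$, where $C_1$ is large. Each of them at least halves $\nu'$.

The increments of $Z$ sum to $O(\lambda\nu)$. Those of its vector field sum to $O(\nu/(C_1rs))$, so the assumption on the vector field persists. The displacements sum to $O(q\nu/(rs))$. $\Box$

*Proof of Lemma 5:* In the variables $(y,\varphi)$, Eq. (4) reads $P=h\,[y^2/2+\cos(\varphi-thy)]$ for $0\le t<1$. It is even, and all the operations below preserve evenness.

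The librations of the pendulum have $y=2k\operatorname{cn}(t-t_0,k)$, with poles at distance $K'(k)\ge\pi/2$ from the real axis. The separatrices have $y=\pm2/\cosh(t-t_0)$. Put $\tau=(\pi^2-\eta)/(2\pi)<\pi/2$. By compactness there is $z_0>0$ such that all solutions in the invariant set $D=\{E\le1+2z_0\}$ extend to $|\mathrm{Im}\,t|\le\tau$. The compact sets
$$D(a)=\{\phi_E^{iu}x:\ x\in D,\ |u|\le a\}$$
satisfy $\phi_E^tD(a)\subset D(a+|t|)$ for complex $t$ with $a+|t|\le\tau$.

Lemma 1, with $\mathcal D=D(\tau)$ and $r=s=1$, gives $hZ+R$ with $Z=E+O(h)$ and $|R|\le e^{-c_1/h}$. Choose an integer $k$ so large that $\tau_1=\tau/k$ satisfies $2\pi\tau_1<c_1$. We show that passing from a fixed neighbourhood of $D(a)$ to one of $D(a-\tau_1)$ reduces the remainder by a factor $\lesssim e^{-2\pi\tau_1/h}$.

Let $|R|\le\nu'\le e^{-c_1/h}$ near $D(a)$. Solutions of $Z$ that start close enough to $D(a-\tau_1)$ stay in that neighbourhood for complex times $|t|\le\tau_1$. If $\mathsf D$ is the derivative along the flow of $hZ$, Cauchy's inequality in time gives
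$$|\mathsf D^jR|\le j!\,(h/\tau_1)^j\nu'.$$
On bounded functions of period one and zero mean, $\partial_t^{-j}$ has norm at most $C(2\pi)^{-j}$. This is immediate for $j=1$, and follows from Fourier series for $j\ge2$. Put
$$m=\lfloor2\pi\tau_1/h\rfloor,\qquad\chi=\sum_{j=0}^{m-1}(-1)^j\partial_t^{-j-1}\mathsf D^jR.$$
Then $\chi$ and $\partial_t\chi$ are $O(m\nu')$, and
$$R-\partial_t\chi-\mathsf D\chi=(-1)^m\partial_t^{-m}\mathsf D^mR=O(m!\,m^{-m}\nu')\lesssim e^{-2\pi\tau_1/h}\nu'.$$

By Eq. (5), on a smaller neighbourhood the new Hamiltonian is $hZ$ plus this expression, up to a term $\lesssim\nu'^2\le e^{-2\pi\tau_1/h}\nu'$. We move the time average of the new remainder into $hZ$.

After $k$ steps, $R\lesssim e^{-(c_1+2\pi\tau)/h}$ near $D$. Finally we subtract $R(0,0,t)$, which does not change the flow. $\Box$

## Appendix B. Action-angle variables near the separatrices

We prove Eq. (16) for $c\ell^2\le|z|\le 3z_0/2$, a range in which $|\xi|\le C/h$.

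Near the saddle, the holomorphic Morse lemma gives coordinates $(u,v)$ with $z=uv$ and area form $\varpi\,du\wedge dv$. The domain and the bounds are independent of $h$, and $\rho\asymp|u|+|v|$. Separating the monomials $u^jv^k$ with $j=k$ from the others, we write
$$\varpi=\varpi_0(uv)+(u\partial_u-v\partial_v)\varpi_1,$$
with $\varpi_0$ and $\varpi_1$ holomorphic. Along an orbit $dt=\pm\varpi\,du/u$, so
$$\pm t=\varpi_0(z)\log|u|+\varpi_1(u,v)+\text{const}. \tag{17}$$

A closed orbit consists of one or two passages through a fixed square $|u|,|v|\le c$, and of arcs outside it that depend holomorphically on $z$. Hence
$$T(z)=T_1(z)\log(1/|z|)+T_2(z),$$
where $T_1$ and $T_2$ are holomorphic and bounded near $0$, and $T_1(0)\ge c$. For small $z_0$ this gives the statements about $T$.

The angle is $\theta=\pm2\pi t/T$, with $t$ counted from one side of the square. During a passage, put $a=\log|u|$, so that $\log|v|=\xi-a$. By Eq. (17), $t$ is a function of $(\xi,a)$ whose derivatives are all $\lesssim1$, and $|\partial_at|=|\varpi|\ge c$. So $a$, as a function of $(\xi,\theta)$, has derivatives $\lesssim1$. The derivatives of $u$ and $v$ are then $\lesssim|u|$ and $\lesssim|v|$ respectively.

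Outside the square, $\rho\ge c$. A point there is reached from a side of the square in a bounded time, whose derivatives in $(\xi,\theta)$ are $\lesssim1$. This proves the last estimate in Eq. (16).

## References

[1] C. Chandre, M. Vittot, Y. Elskens, G. Ciraolo, M. Pettini, Controlling chaos in area-preserving maps, Physica D 208 (2005) 131.

[2] G. Gallavotti, Commun. Math. Phys. 87 (1982) 365.

[3] M. Vittot, J. Phys. A 37 (2004) 6337.

[4] C. Chandre, M. Vittot, G. Ciraolo, Local control of area-preserving maps, arXiv:0809.0239.

[5] J. Boreux, T. Carletti, C. Skokos, M. Vittot, Commun. Nonlinear Sci. Numer. Simul. 17 (2012) 1725.

[6] M. Sansottera, A. Giorgilli, T. Carletti, High-order control for symplectic maps, arXiv:1510.06561.

[7] A. I. Neishtadt, J. Appl. Math. Mech. 48 (1984) 133.

[8] D. V. Treschev, Regul. Chaotic Dyn. 2, no. 3–4 (1997) 9.

[9] V. Gelfreich, A. Vieiro, Discrete averaging for discrete time dynamical systems, arXiv:2603.10737.

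[10] J. Pöschel, Commun. Pure Appl. Math. 35 (1982) 653.

[11] L. Biasco, L. Chierchia, Singular KAM theory, arXiv:2309.17041.

[12] J. Kullig, C. Löbner, N. Mertig, A. Bäcker, R. Ketzmerick, Integrable approximation of regular regions with a nonlinear resonance chain, arXiv:1407.2513.

[13] V. F. Lazutkin, Splitting of separatrices for the Chirikov standard map, J. Math. Sci. 128 (2005) 2687 (Russian original 1984).

[14] V. G. Gelfreich, A proof of the exponentially small transversality of the separatrices for the standard map, Commun. Math. Phys. 201 (1999) 155.

[15] P. Lochak, Russian Math. Surveys 47, no. 6 (1992) 57.

[16] A. Morbidelli, A. Giorgilli, Physica D 86 (1995) 514.

[17] J. N. Mather, A criterion for the non-existence of invariant circles, Publ. Math. IHÉS 63 (1986) 153.

[18] L.-S. Young, Entropy of continuous flows on compact 2-manifolds, Topology 16 (1977) 469.

[19] S. B. Angenent, A remark on the topological entropy and invariant circles of an area preserving twistmap, in: Twist Mappings and Their Applications, IMA Vol. Math. Appl. 44, Springer, 1992.

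[20] G. Forni, Construction of invariant measures supported within the gaps of Aubry–Mather sets, Ergodic Theory Dynam. Systems 16 (1996) 51.

[21] J. N. Mather, G. Forni, Action minimizing orbits in Hamiltonian systems, Lecture Notes in Math. 1589, Springer, 1994.

[22] E. Fontich, C. Simó, Ergodic Theory Dynam. Systems 10 (1990) 295.
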